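\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[A short proof for complete feedback card guessing]{A Short Proof of the Limit Theorems for Complete Feedback Card Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey and Manthripragada recently proved that the optimal score in complete feedback card guessing is asymptotically normal as the number $n$ of types grows, whatever the number $m$ of cards per type.
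We give a short proof of this theorem, of their variance bound for the compensator, and of their formula for the mean.
If the cards are revealed at independent exponential times, the score is exactly a Poisson process evaluated at a random time.
That time is a sum of $m$ maxima, each taken over $n$ independent log-concave variables.
Two tangent-line inequalities show that every such maximum is concentrated, with no division into regimes.
The argument also improves the uniform Kolmogorov rate from $(\log n)^{-1/3+o(1)}$ to $(\log\log n)^2/\sqrt{\log n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Take $m$ copies of each of $n$ card types and arrange the $N=nm$ cards in uniformly random order.
The cards are turned over one by one, and a player predicts the type of each card before seeing it.
This is the \emph{complete feedback} game.
The expected number of correct predictions is largest when the player always names a type that is most frequent among the unseen cards~\cite{DG81}.
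We write $T_{n,m}$ for the number of correct predictions made by such a player.
Ties may be resolved by any rule based on the cards already seen and on independent randomness.

Dey and Manthripragada~\cite{DM26} established a central limit theorem for $T_{n,m}$ as $n\to\infty$, with no condition on $m$.
Their proof works in discrete time, where the counts of different types are dependent, and much of it consists of hypergeometric estimates.
We run the game in continuous time, where the types evolve independently.
The score is unchanged and those estimates become unnecessary.
No result of~\cite{DM26} is used in our proofs.

\subsection{Main results}
Let $W_t$ be the highest multiplicity of a type among the last $t$ cards.
When $t$ cards remain, the next prediction is correct with conditional probability $W_t/t$.
The \emph{compensator} of the score and its mean are
\[
 S_{n,m}:=\sum_{t=1}^N\frac{W_t}{t},\qquad \mu_{n,m}:=\E S_{n,m}=\E T_{n,m}.
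\]
The following three theorems are Theorems 1.1--1.3 of~\cite{DM26}, except that part~(e) of Theorem~\ref{thm:clt} is new.

\begin{thm}[Mean]\label{thm:mean}
If $n$ and $m=m_n$ both tend to infinity, then
\[
 \mu_{n,m}-m\sim \log n\,\log(\min\{m,\log n\})+\frac{\pi}{\sqrt2}\sqrt{m\log n}.
\]
\end{thm}

The principal result concerns fluctuations.
Let $\Delta_{n,m}$ be the Kolmogorov distance between the law of $(T_{n,m}-\mu_{n,m})/\sqrt{\mu_{n,m}}$ and $\N(0,1)$.

\begin{thm}[Central limit theorem]\label{thm:clt}
Along any sequence $m=m_n\geq1$ with $n\to\infty$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=1ex]
\item $(S_{n,m}-\mu_{n,m})/\sqrt{\mu_{n,m}}\to0$ and $S_{n,m}/\mu_{n,m}\to1$, both in $L^2$.
\item $(T_{n,m}-S_{n,m})/\sqrt{\mu_{n,m}}\Longrightarrow\N(0,1)$.
\item $(T_{n,m}-\mu_{n,m})/\sqrt{\mu_{n,m}}\Longrightarrow\N(0,1)$, and $\var(T_{n,m})\sim\mu_{n,m}$.
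\end{enumerate}
Moreover, with absolute constants $C,C'$, we have for all $n\geq8$ and $m\geq1$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=1ex,start=4]
\item The Kolmogorov distance satisfies
\begin{align*}
 \Delta_{n,m}
 &\leq C\left(\frac{\log(2+\mu_{n,m})}{\sqrt{\mu_{n,m}}}
 +\left(\frac{1+\var(S_{n,m})}{\mu_{n,m}^2}+\frac1{n^2}\right)^{1/5}
 +\left(\frac{\var(S_{n,m})}{\mu_{n,m}}\right)^{1/3}\right)\\
 &\leq C'\,\frac{(1+\log\log n)^{2/3}}{(\log n)^{1/3}}.
\end{align*}
\item It also satisfies $\Delta_{n,m}\leq C(\log\log n)^2/\sqrt{\log n}$.
\end{enumerate}
\end{thm}

\begin{rem}
Part~(e) confirms the rate $(\log n)^{-1/2+o(1)}$ anticipated in~\cite[Remark 1.1]{DM26}.
\end{rem}

\begin{thm}[Variance of the compensator]\label{thm:var}
With an absolute constant $C$,
\[
 \var(S_{n,m})\leq C\bigl((\log\log n)^2+m/\log n\bigr),\qquad n\geq8,\ m\geq1.
\]
Consequently, $\sup_m\var(S_{n,m})/\mu_{n,m}\to0$ as $n\to\infty$.
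\end{thm}

All three theorems come from one random variable.
Give the cards independent $\mathrm{Exp}(1)$ lifetimes, and reveal each card when its lifetime ends.
The resulting order is uniform, so we use it as the shuffle.
Let $R_i(s)$ count the cards of type $i$ whose lifetimes exceed $s$.
Define the \emph{clock} and its terminal value by
\[
 A(s):=\int_0^s\max_{i\leq n}R_i(u)\,du,\qquad A:=A(\infty).
\]

\begin{prop}[Concentration of the clock]\label{prop:clock}
With an absolute constant $C$, for all $n\geq8$, $m\geq1$ and integers $q\geq2$,
\[
 \|A-\mu_{n,m}\|_q\leq Cq\bigl(\log\log n+\sqrt{m/\log n}\bigr).
\]
\end{prop}

\subsection{Heuristics and idea of the proof}
The argument has three steps.

\smallskip\noindent i.~\textbf{A Poisson time change.}
Correct predictions occur at rate $\max_iR_i(s)$.
Hence $T_{n,m}=\Pi(A)$ for a rate-one Poisson process $\Pi$.
Although $A$ and $\Pi$ are dependent, $\Pi$ is monotone.
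Concentration of $A$ therefore traps the score between two Poisson variables with nearly equal means.

\smallskip\noindent ii.~\textbf{Independent types.}
Let $M_j$ be the time at which the highest remaining multiplicity falls below $j$.
It is a maximum of $n$ independent, identically distributed variables, and $A=M_1+\dots+M_m$.
The conditional mean of $A$ given the shuffle is $S_{n,m}$.
Thus bounds for $A$ pass to $S_{n,m}$ by Jensen's inequality.

\smallskip\noindent iii.~\textbf{Two tangent lines.}
Suppose that the upper $1/n$-quantile of a log-concave law lies at distance $d$ above its mean.
Tangents to the logarithms of the two tails show that the maximum of $n$ samples fluctuates by $O(d/\log n)$.
Only an \emph{upper} bound on $d$ is required, and Markov's inequality supplies it.
The fluctuations of $M_j$ are then $O(1/j+1/\sqrt{j\log n})$ for every $j\leq m$.

\subsection{Related literature}
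The game originates in the work of Blackwell and Hodges~\cite{BH57} on selection bias in clinical trials.
Asymptotics for the mean were found by Diaconis and Graham~\cite{DG81} for fixed $n$.
The case of fixed $m$ is due to Diaconis, Graham, He and Spiro~\cite{DGHS22}, with a refinement by He and Ottolini~\cite{HO21}.
Ottolini and Steinerberger~\cite{OS22} obtained the term $\pi\sqrt{m\log n/2}$ for $m\geq c(\log n)^{3+\eps}$, by comparison with independent binomials.
For fixed $m$, the following rate is known, and it is better than Theorem~\ref{thm:clt}(e) by a factor of $\log\log n$.

\begin{thm}[Ottolini and Tripathi~\cite{OT23}]
For fixed $m$ and large $n$, the standardized score is within Kolmogorov distance $C_m\log\log n/\sqrt{\log n}$ of $\N(0,1)$.
\end{thm}

The closest work is~\cite{DM26}.
From it we keep the plan of splitting the compensator into levels, centering each level at a $1/n$-quantile, and summing by Minkowski's inequality.
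The discrete level times appear earlier in~\cite{DGHS22,HO21}.
The binomial integral for the mean in~\cite[Lemma 2.1]{DM26} is the identity $\mu_{n,m}=\E A$ after a change of variable, and that paper also uses independent marks for its fixed-$n$ limit.
Step~iii replaces its capacity coupling, negative association, Stirling estimates and separate treatment of three regimes.
Step~i replaces the martingale central limit theorem and its quantitative version.

Our tools are classical.
Continuous-time embeddings of urns go back to Athreya and Karlin~\cite{AK68}; see Kuba and Panholzer~\cite{KP11} for sampling without replacement.
The description of exponential spacings is R\'enyi's~\cite{Ren53}, and the time-change theorem is Meyer's~\cite{Mey71}.
Poisson approximation through compensators was developed by Freedman~\cite{Fre74} and Brown~\cite{Bro83}.
Boucheron and Thomas~\cite{BT12} used monotone hazard rates to prove concentration of maxima, and Lemma~\ref{lem:tangent} is an elementary instance of that idea.

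\subsection{Notation}
From now on $n\geq8$ and $L:=\log n>2$.
We abbreviate $T_{n,m}$, $S_{n,m}$, $\mu_{n,m}$ and $\Delta_{n,m}$ to $T$, $S$, $\mu$ and $\Delta$.
We write $\cH_k=\sum_{i\leq k}1/i$ and $\|Y\|_q=(\E|Y|^q)^{1/q}$, and $d_K$ is the Kolmogorov distance.
The letter $C$ stands for an absolute constant whose value may vary.
Since $W_t\geq\max\{1,t/n\}$, we have
\begin{equation}\label{eq:mulower}
 \mu\geq\max\{L,m\}.
\end{equation}

\subsection{Organization of the paper}
Section~\ref{sec:life} gives two formulas for the clock and a Chernoff bound, and then computes the mean.
Section~\ref{sec:poisson} derives the central limit theorem from Proposition~\ref{prop:clock}.
Section~\ref{sec:logconcave} proves that proposition and the variance bound.
The mean computation in Section~\ref{ssec:mean} is not needed for the other results.

\section{Exponential Lifetimes and Proof of Theorem~\ref{thm:mean}}\label{sec:life}

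\subsection{Two formulas for the clock}
Let $X_{ij}$ be the $j$th largest lifetime of type $i$, and put $M_j:=\max_{i\leq n}X_{ij}$.

\begin{lem}\label{lem:formulas}
There are independent $\mathrm{Exp}(1)$ variables $\xi_1,\dots,\xi_N$, independent of the shuffle, such that
\begin{equation}\label{eq:formulas}
 A=\sum_{j=1}^mM_j=\sum_{t=1}^N\frac{W_t}{t}\,\xi_t.
\end{equation}
In particular, $\E(A\mid\text{shuffle})=S$, so $\E A=\mu$ and $\var S\leq\var A$.
\end{lem}
\begin{proof}
We have $\max_iR_i(s)\geq j$ exactly when $s<M_j$.
Summing over $j$ and integrating over $s$ gives the first formula.
Define $\xi_t/t$ to be the length of the period in which exactly $t$ cards remain.
By memorylessness, the $\xi_t$ are independent $\mathrm{Exp}(1)$ variables, independent of the order of the cards.
During that period $\max_iR_i(s)=W_t$, which gives the second formula.
\end{proof}

\subsection{A Chernoff bound}
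The same spacing argument applies within each type.
It gives independent $\mathrm{Exp}(1)$ variables $\eta_{ik}$ with
\begin{equation}\label{eq:renyi}
 X_{ij}=\sum_{k=j}^m\frac{\eta_{ik}}{k},\qquad
 \sigma_j^2:=\var X_{ij}=\sum_{k=j}^m\frac1{k^2}\leq\frac2j.
\end{equation}
Write $X_j:=X_{1j}$, and define $a_j$ by $\pr(X_j>a_j)=1/n$.
For $|\lambda|<j$, expanding the logarithm yields
\begin{equation}\label{eq:psi}
 \psi_j(\lambda):=\log\E e^{\lambda(X_j-\E X_j)}
 =\sum_{k=j}^m\sum_{r\geq2}\frac1r\Bigl(\frac\lambda k\Bigr)^r.
\end{equation}

\begin{lem}\label{lem:chernoff}
Both $a_j-\E X_j$ and $\E M_j-\E X_j$ are at most $L/j+\sigma_j\sqrt{2L}$.
\end{lem}
\begin{proof}
Let $d$ be either quantity and let $0<\lambda<j$.
Then $e^{\lambda d}\leq ne^{\psi_j(\lambda)}$.
For the first quantity this is Markov's inequality.
For the second, use Jensen's inequality and bound the maximum of the exponentials by their sum.
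By~\eqref{eq:psi}, $\psi_j(\lambda)\leq\lambda^2\sigma_j^2/(2(1-\lambda/j))$.
Therefore
\[
 d\leq\frac L\lambda+\frac{\sigma_j^2}{2(1/\lambda-1/j)}.
\]
Choose $1/\lambda=1/j+\sigma_j/\sqrt{2L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}\label{ssec:mean}
Put $d_j:=\E M_j-\E X_j$ and $G:=L\log m+\pi\sqrt{mL/2}$.
The sum $\sum_jX_j$ is the total lifetime of $m$ cards, so $\mu-m=\sum_jd_j$ by Lemma~\ref{lem:formulas}.
Since $m\to\infty$, we have $L=o(G)$.
If $m\geq L$, then
\[
 0\leq L\log(m/L)\leq4L(m/L)^{1/4}\leq4\sqrt{LG}=o(G).
\]
It therefore suffices to prove $\sum_jd_j\sim G$.
We use
\begin{equation}\label{eq:sigma}
 0\leq\sigma_j-\sqrt{1/j-1/m}\leq\frac1j,\qquad
 \int_0^1\sqrt{1/u-1}\,du=\frac\pi2,
\end{equation}
where the inequalities follow by comparing $\sum k^{-2}$ with an integral.

\smallskip\noindent\textbf{Upper bound.}
By~\eqref{eq:sigma}, $\sum_j\sigma_j\leq\cH_m+\frac\pi2\sqrt m$.
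Lemma~\ref{lem:chernoff} gives
\[
 \sum_jd_j\leq(L+\sqrt{2L})\cH_m+\pi\sqrt{mL/2}=(1+o(1))G.
\]

\smallskip\noindent\textbf{Lower bound.}
Condition on $\eta_{1j},\dots,\eta_{nj}$ in~\eqref{eq:renyi}.
Jensen's inequality gives
\begin{equation}\label{eq:dlower}
 d_j\geq\frac1j\,\E\max_i(\eta_{ij}-1)=\frac{\cH_n-1}{j}\geq\frac{L-1}{j}.
\end{equation}
This suffices when $m/L$ is bounded, because then $G\sim L\log m$.
Passing to subsequences, we may assume $m/L\to\infty$.

Fix $0<\eps<1/2$, take any sequence $j=j_n\in[\eps m,(1-\eps)m]$, and put $Y=(X_j-\E X_j)/(\sigma_j\sqrt L)$.
By~\eqref{eq:sigma}, $j\sigma_j\geq\eps\sqrt m$, so $\sqrt L/\sigma_j=o(j)$.
Thus~\eqref{eq:psi} gives
\[
 L^{-1}\log\E e^{\theta LY}=L^{-1}\psi_j(\theta\sqrt L/\sigma_j)\longrightarrow\theta^2/2
 \quad\text{for every }\theta\in\mathbb R.
\]
By the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ98}, this convergence implies $L^{-1}\log\pr(Y>y)\to-y^2/2$ for every $y>0$.
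For $y<\sqrt2$ we get $n\pr(Y>y)\to\infty$, so the maximum of $n$ independent copies of $Y$ exceeds $y$ with probability tending to one.
The negative part of this maximum has mean at most $\E|Y|\leq L^{-1/2}$.
Hence $d_j\geq(1-o(1))\sigma_j\sqrt{2L}$.
This is uniform over $[\eps m,(1-\eps)m]$, since the sequence $j_n$ was arbitrary.
Using~\eqref{eq:dlower} for the remaining indices, we obtain
\[
 \sum_jd_j\geq(L-1)\log(\eps m)+(1-o(1))\sqrt{2mL}\int_\eps^{1-\eps}\sqrt{1/u-1}\,du.
\]
Divide by $G$, let $n\to\infty$, and then let $\eps\downarrow0$.\qed

\section{Poisson Time Change and Proof of Theorem~\ref{thm:clt}}\label{sec:poisson}

\subsection{The Poisson representation}
We use the time-change theorem in the following form~\cite{Mey71,BN88}.
Let $K$ be an adapted counting process with unit jumps.
Let $\Lambda$ be adapted, continuous and strictly increasing to infinity, with $K(0)=\Lambda(0)=0$.
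If $K-\Lambda$ is a martingale, then $K\circ\Lambda^{-1}$ is a rate-one Poisson process.

\begin{lem}\label{lem:poisson}
On an enlarged probability space there is a rate-one Poisson process $\Pi$ with $T=\Pi(A)$.
Also, $\E(T-A)^2=\mu$.
\end{lem}
\begin{proof}
Let the player announce the first prediction at time zero, and each later one just after the preceding card is revealed.
Let $T(s)$ be the score at time $s$.
Use the filtration generated by the revealed cards, their lifetimes, and the tie-breaking randomness.
For a card $c$ with lifetime $\zeta_c$, the process $\mathbf 1_{\{\zeta_c\leq s\}}-\min\{s,\zeta_c\}$ is a martingale.
Integrate against it the predictable indicator that the current prediction is the type of $c$, and sum over $c$.
The predicted type has $\max_iR_i$ cards left, so the resulting martingale is $T(s)-A(s)$.
Its total quadratic variation is $T\leq N$.
Hence $\E(T-A)^2=\E T=\mu$.

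Let $\zeta=\max_c\zeta_c$ be the end of the game.
Adjoin an independent rate-one Poisson process $P$, and set
\[
 K(s)=T(s)+P(s)-P(\min\{s,\zeta\}),\qquad \Lambda(s)=A(s)+s-\min\{s,\zeta\}.
\]
Then $K-\Lambda$ is a martingale, and $\Lambda$ is continuous with slope at least one.
So $\Pi:=K\circ\Lambda^{-1}$ is a rate-one Poisson process.
Since $\Lambda(\zeta)=A$, we have $\Pi(A)=K(\zeta)=T$.
\end{proof}

\begin{lem}\label{lem:sandwich}
For every $\delta\geq0$,
\[
 \Delta\leq\frac{C(1+\delta)}{\sqrt\mu}+\pr(|A-\mu|>\delta).
\]
\end{lem}
\begin{proof}
We may assume $\delta\leq\mu/2$, as the bound is otherwise trivial.
On the event $|A-\mu|\leq\delta$,
\[
 \Pi(\mu-\delta)\leq T\leq\Pi(\mu+\delta).
\]
It is thus enough to show that $d_K(\Pi(\lambda),\N(\mu,\mu))\leq C(1+\delta)/\sqrt\mu$ for $\lambda=\mu\pm\delta$.
The classical Berry--Esseen theorem gives $d_K(\Pi(\lambda),\N(\lambda,\lambda))\leq C/\sqrt\lambda\leq C/\sqrt\mu$.
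Changing the normal mean from $\lambda$ to $\mu$ costs at most $C\delta/\sqrt\mu$, and changing the variance costs at most $C\delta/\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}(a)--(c) and (e) assuming Proposition~\ref{prop:clock}}
The proposition and~\eqref{eq:mulower} give, for integers $q\geq2$,
\begin{equation}\label{eq:relative}
 \frac{\|A-\mu\|_q}{\sqrt\mu}\leq Cq\,\frac{\log L}{\sqrt L}.
\end{equation}
Take $q=1+\lceil\log L\rceil$ and $\delta=e\|A-\mu\|_q$.
By Markov's inequality, $\pr(|A-\mu|>\delta)\leq e^{-q}\leq1/L$.
Lemma~\ref{lem:sandwich} now gives $\Delta\leq C(\log L)^2/\sqrt L$.
This proves~(e) and the normal limit in~(c).

Next take $q=2$ in~\eqref{eq:relative}, so that $\var A=o(\mu)$.
Lemma~\ref{lem:poisson} and the triangle inequality give $|\sqrt{\var T}-\sqrt\mu|\leq\sqrt{\var A}$, which completes~(c).
Part~(a) follows from $\var S\leq\var A$.
Part~(b) follows from~(a), (c) and Slutsky's lemma.\qed

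\subsection{Proof of Theorem~\ref{thm:clt}(d)}
Part~(e) already improves the uniform rate in~(d).
To recover the intermediate bound in terms of $v:=\var S$, we estimate $w:=\E(A-S)^4$.

Given the shuffle, $A-S=\sum_t(W_t/t)(\xi_t-1)$ is a sum of independent centered variables.
Since $\E(\xi_t-1)^2=1$ and $\E(\xi_t-1)^4=9$, expansion of the fourth power gives $w\leq9\,\E(\sum_tW_t^2/t^2)^2$.
Let $Y_i$ count the cards of type $i$ among the last $t$.
A convex function of a sample sum has no larger mean under sampling without replacement than with replacement~\cite[Theorem 4]{Hoe63}.
The fourth central moment of $\mathrm{Bin}(t,1/n)$ therefore gives
\[
 \E(W_t-t/n)^4\leq\sum_{i=1}^n\E(Y_i-t/n)^4\leq t+3t^2/n.
\]
By Minkowski's inequality and $\cH_N\leq1+2L+m/n$,
\[
 \sqrt w\leq3\sum_{t=1}^N\frac{\|W_t\|_4^2}{t^2}
 \leq C\sum_{t=1}^N\Bigl(\frac1{n^2}+\frac1{t^{3/2}}+\frac1{t\sqrt n}\Bigr)
 \leq C\Bigl(1+\frac mn\Bigr).
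\]

Put $\alpha=(v/\mu)^{1/3}$ and $\beta=(w/\mu^2)^{1/5}$.
Markov's inequality gives
\[
 \pr(|S-\mu|>\alpha\sqrt\mu)\leq\alpha,\qquad \pr(|A-S|>\beta\sqrt\mu)\leq\beta,
\]
the first being trivial when $v=0$.
Apply Lemma~\ref{lem:sandwich} with $\delta=(\alpha+\beta)\sqrt\mu$.
Since $m\leq\mu$,
\[
 \Delta\leq C(\mu^{-1/2}+\alpha+\beta)
 \leq C\left(\Bigl(\frac1{\mu^2}+\frac1{n^2}\Bigr)^{1/5}+\Bigl(\frac v\mu\Bigr)^{1/3}\right).
\]
This implies the first inequality in~(d).
Finally, $\mu\geq L$, and $v/\mu\leq C(\log L)^2/L$ by~\eqref{eq:relative}.
The three terms in~(d) are thus at most $CL^{-1/3}$, $C((\log L)/L)^{2/5}$ and $C(\log L)^{2/3}L^{-1/3}$, respectively.
This proves the second inequality.\qed

\section{Log-Concavity and Proof of Theorem~\ref{thm:var}}\label{sec:logconcave}

\subsection{Maxima of log-concave variables}
\begin{lem}[Two tangent lines]\label{lem:tangent}
Let $X>0$ have a density $f$ that is positive and log-concave on $(0,\infty)$.
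Let $M$ be the maximum of $n$ independent copies of $X$.
Define $a$ by $\pr(X>a)=1/n$, and put $h:=nf(a)$.
Then
\[
 \pr(|M-a|>x)\leq2e^{-hx}\quad(x\geq0),
 \qquad\text{and}\qquad
 \frac1h\leq\frac{a-\E X}{L-1}.
\]
\end{lem}
\begin{proof}
Let $F$ be the distribution function of $X$.
We recall why $1-F$ and $F$ are log-concave on $(0,\infty)$.
By log-concavity of $f$, the ratios
\[
 \frac{1-F(y)}{f(y)}=\int_0^\infty\frac{f(y+s)}{f(y)}\,ds,\qquad
 \frac{F(y)}{f(y)}=\int_0^\infty\frac{f(y-s)}{f(y)}\,ds
\]
are nonincreasing and nondecreasing in $y$, respectively.
Thus $\log(1-F)$ and $\log F$ are concave, and lie below their tangents at $a$.
For $y>0$ this gives
\begin{equation}\label{eq:tangents}
 \log(1-F(y))\leq-L-h(y-a),\qquad \log F(y)\leq\frac{h}{n-1}(y-a),
\end{equation}
where we dropped the negative term $\log F(a)$.
Since $F$ vanishes on $(-\infty,0]$, it follows that for all $x\geq0$,
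\[
 \pr(M>a+x)\leq n(1-F(a+x))\leq e^{-hx},\qquad
 \pr(M<a-x)=F(a-x)^n\leq e^{-hx}.
\]
Now put $y=X$ in the first inequality of~\eqref{eq:tangents} and take expectations.
The variable $1-F(X)$ is uniform on $(0,1)$, so $-1\leq-L+h(a-\E X)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:clock} and Theorem~\ref{thm:var}}
The order statistic $X_j$ has density
\[
 j\binom mj e^{-jy}(1-e^{-y})^{m-j},\qquad y>0,
\]
which is log-concave.
So Lemma~\ref{lem:tangent} applies to $M_j$, with $a=a_j$ and a corresponding rate $h_j$.
By Lemma~\ref{lem:chernoff}, together with $L-1\geq L/2$ and $\sigma_j^2\leq2/j$,
\[
 \frac1{h_j}\leq\frac{L/j+\sigma_j\sqrt{2L}}{L-1}\leq\frac2j+\frac4{\sqrt{jL}}.
\]
Integrating the tail bound gives $\E|M_j-a_j|^q\leq2\,q!/h_j^q\leq(q/h_j)^q$ for integers $q\geq2$.
Since $A=\sum_jM_j$ and $\E A=\mu$, Minkowski's inequality yields
\[
 \|A-\mu\|_q\leq2\Bigl\|\sum_{j=1}^m(M_j-a_j)\Bigr\|_q
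 \leq2q\sum_{j=1}^m\frac1{h_j}\leq4q\,\cH_m+16q\sqrt{m/L}.
\]
The inequality $\log x\leq\sqrt x$ at $x=m/L$ gives $\cH_m\leq1+\log L+\sqrt{m/L}$.
This proves Proposition~\ref{prop:clock}.
Taking $q=2$ and using $\var S\leq\var A$ gives the bound in Theorem~\ref{thm:var}.
Its last assertion follows from~\eqref{eq:mulower}.\qed

\end{document}
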